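\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{Well-posedness for the vectorial Stefan problem of type-I superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The front between the normal and superconducting phases of a type-I superconductor obeys a Stefan problem for a divergence-free vector field $H$. We prove that this problem is locally well-posed for smooth data in three dimensions, without symmetry, smallness or surface tension, provided that $|H|$ has a positive derivative into the normal phase. If this derivative is negative at one point, the linearized problem admits no estimate with a finite loss of derivatives. We also prove that solutions with surface tension and kinetic undercooling converge to our solution as these effects vanish. The proof combines a boundary energy weighted by the Taylor coefficient with a trace estimate for $H$ that comes from the magnetic pressure.
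\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem formulation}
A type-I superconductor expels magnetic fields weaker than a critical value, which we normalize to $1$. A stronger field turns it into an ordinary conductor. Let $\Omega(t)$ be the region occupied by this normal phase. Its boundary consists of an unknown front $\Gamma(t)$ and a fixed surface $\Sigma$, on which a smooth field $H^e$ is applied. The magnetic field $H$ and the electric field $E$ satisfy
\begin{subequations}\label{vs}
\begin{alignat}{2}
H_t+\curl E=0,\quad E=\curl H,\quad \dv H&=0&&\quad\text{in }\Omega(t),\label{bulk}\\
H\cdot n=0,\quad n\times E&=VH&&\quad\text{on }\Gamma(t),\label{flux}\\
|H|&=1&&\quad\text{on }\Gamma(t),\label{crit}\\
n\times(H-H^e)&=0&&\quad\text{on }\Sigma,\label{wall}
\end{alignat}
\end{subequations}
with $\Gamma(0)$ and $H(0)=H_0$ given. Here $n$ is the outward unit normal of $\Omega(t)$ and $V$ is the normal velocity of the front. Equations \eqref{bulk} are the eddy current equations, and \eqref{flux} expresses conservation of magnetic flux. System \eqref{vs} is known as the \emph{vectorial Stefan problem} \cite{CHO,Ch}. If $\Omega(t)$ is a cylinder and $H=(1+u(t,x_1,x_2))e_3$, it reduces to the classical one-phase Stefan problem for $u$.

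We shall show that the stability condition for \eqref{vs} is
\begin{equation}\label{taylor}
-\p_n|H_0|>0\quad\text{on }\Gamma(0).
\end{equation}
Following \cite{HS}, we call it the \emph{Taylor sign condition}.

\subsection{The reference domain and the height function}
The ambient space is $\R^3$, $\R^2\times\T$ or $\R\times\T^2$. Fix a smooth, bounded, connected open set $\Omega$ whose boundary is the disjoint union of closed surfaces $\Gamma$ and $\Sigma$. The surface $\Sigma$ may be empty. Let $\nu$ be the outward unit normal of $\Gamma$. Functions on $\Gamma$, including $\nu$, are extended to a tubular neighborhood as constants along the normal lines. Let $\chi$ be a cut-off function supported in this neighborhood, equal to $1$ near $\Gamma$ and to $0$ near $\Sigma$.

There is $r_0>0$ such that, for every \emph{height function} $h(t,\cdot):\Gamma\to(-r_0,r_0)$, the map
\[
\Psi(t,x)=x+\chi(x)h(t,x)\nu(x)
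\]
is a diffeomorphism of $\Omega$ onto a domain $\Omega(t)$. We put $\Gamma(t)=\Psi(t,\Gamma)$. Every smooth initial configuration has this form, since we may take $\Omega=\Omega(0)$.

With $N=\nu-\nabla h$ we have $n=N/|N|$, $V=h_t/|N|$ and $\nu\cdot N=1$. Thus \eqref{flux} becomes
\begin{equation}\label{fluxN}
H\cdot N=0,\qquad N\times E=h_tH .
\end{equation}
Integrals over the front are taken with respect to $d\mu=dS/|N|$.

\subsection{Notation}
We identify a function $F$ on $\Omega(t)$ with $F\circ\Psi$. The symbols $\p=(\p_t,\nabla)$, $\dv$ and $\curl$ denote Eulerian derivatives.

On the reference domain, $Z_0$ is the time derivative. We fix smooth vector fields $Z_1,\dots,Z_r$ on $\overline\Omega$ that are tangent to $\p\Omega$, span its tangent plane at boundary points, and span $\R^3$ at interior points. We write $Z^\alpha$ for a product of $|\alpha|$ of the fields $Z_0,\dots,Z_r$. At a fixed time we set
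\[
\|F\|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha F\|_{L^2(\Omega)}^2,\qquad
|F|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha F\|_{L^2(\Gamma)}^2 .
\]
Note that these norms contain time derivatives.

\subsubsection{The higher-order energy function}
For an integer $m$ and a surface tension coefficient $\e\in[0,1]$, let
\[
\E_m=1+\|H\|_m^2+\|E\|_{m-1}^2+|h|_m^2+\e|\nabla h|_m^2,\qquad
\D_m=\|E\|_m^2+\e|h_t|_m^2 .
\]
For problem \eqref{vs} we take $\e=0$.

\subsubsection{The Taylor coefficient}
The magnetic pressure $q=|H|^2/2$ satisfies
\begin{equation}\label{press}
\nabla q=H\cdot\nabla H+H\times\curl H .
\end{equation}
We define $a=-\nu\cdot\nabla q$ on $\Gamma(t)$. For a solution of \eqref{vs}, the normal component of \eqref{press} gives
\begin{equation}\label{aV}
a|N|=-\p_n|H|=V+\mathrm{II}(H,H),\qquad \mathrm{II}(H,H)=H\cdot(H\cdot\nabla)n .
\end{equation}
So \eqref{taylor} says that $a>0$ at $t=0$. In the scalar reduction the field lines are straight, and the condition means that the normal phase expands. In general, expansion neither implies \eqref{taylor} nor follows from it.

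\subsubsection{Compatibility conditions}
Smooth data $(h_0,H_0)$ are \emph{compatible} if they are the initial values of a smooth pair $(h^*,H^*)$ that satisfies all equations and boundary conditions up to errors vanishing to infinite order at $t=0$. This is necessary for a solution that is smooth up to $t=0$. All time derivatives at $t=0$, and hence $\E_m(0)$, are computed from the data by differentiating
\begin{equation}\label{jets}
H_t=\Delta H,\qquad h_t=H\cdot(N\times E)/|H|^2 .
\end{equation}
Appendix~\ref{appA} constructs compatible data with any given front, any given unit tangent field on it, and any given Taylor coefficient.

\subsection{Local-in-time well-posedness}

\begin{theorem}[Well-posedness of the vectorial Stefan problem]\label{thm1}
Let $(h_0,H_0)$ be smooth compatible data that satisfy \eqref{taylor}. Then there is $T>0$ such that \eqref{vs} has a unique smooth solution on $[0,T]$. It satisfies $a>0$ and
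\[
\sup_{[0,T]}\E_{16}+\int_0^T\D_{16}\,dt\le C\,\E_{16}(0).
\]
The constants $T$ and $C$ depend only on $\Omega$, $H^e$, and upper bounds for $\E_{16}(0)$, $1/\min a(0)$ and $1/(r_0-\max|h_0|)$. If compatible data converge to $(h_0,H_0)$ in $C^\infty$, then their solutions eventually exist on $[0,T]$ and converge there in $C^\infty$.
\end{theorem}

\subsection{The vanishing surface tension limit}
The formal reduction of the Ginzburg--Landau equations in \cite{Ch} corrects \eqref{crit} by a surface tension term and a kinetic term. To first order in the small parameter $\e$, the corrected condition has the form
\begin{equation}\label{GT}
q=\tfrac12+\e(\beta V+\kappa)\quad\text{on }\Gamma(t),
\end{equation}
where $\kappa=\dv n$ is the mean curvature. We fix $\beta>0$.

\begin{theorem}[The limit $\e\to0$]\label{thm2}
Let $(h_0,H_0)$ and $T$ be as in Theorem~\ref{thm1}. There are data $(h_0^\e,H_0^\e)$, compatible for the problem with \eqref{GT} in place of \eqref{crit}, that converge to $(h_0,H_0)$ in $C^\infty$ as $\e\to0$. For every such family and all small $\e$, that problem has a smooth solution on $[0,T]$. These solutions converge in $C^\infty$ to the solution of \eqref{vs}.
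\end{theorem}

\subsection{Failure of the sign condition}
Given a smooth solution $(h,H)$, extend $H$ smoothly across the front. Let $\mathbb L(\eta,G)$ be the list of the linearizations of all equations in \eqref{vs} in the direction $(\eta,G)$, with $E=\curl H$ eliminated.

\begin{theorem}[Linear ill-posedness]\label{thm3}
Let $(h,H)$ be a smooth solution of \eqref{vs} with $a(0,x_0)<0$ at some point $x_0$. For every $s\in\mathbb N$ there are times $t_k\to0$ and smooth pairs $(\eta^k,G^k)$ on $[0,t_k]$ such that
\[
\|(\eta^k,G^k)(0)\|_{C^s}+\|\mathbb L(\eta^k,G^k)\|_{C^s}\to0,\qquad |\eta^k(t_k)|_0\to\infty .
\]
\end{theorem}

An example is the stationary field $H=(-x_2,x_1,0)/(x_1^2+x_2^2)$ around a superconducting wire of radius $1$, for which $a=-1$.

\begin{remark}
The number $16$ is not optimal. We do not treat the borderline case $\min a=0$, and we do not prove nonlinear ill-posedness.
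\end{remark}

\subsection{Prior results and motivation}
The model goes back to the planar and cylindrical computations of \textsc{Pippard} \cite{Pi} and \textsc{Keller} \cite{Ke}. Its three-dimensional form, and the limits of its analogy with melting, are discussed in the survey of \textsc{Chapman, Howison and Ockendon} \cite{CHO}. \textsc{Chapman} \cite{Ch} derived it formally from the Ginzburg--Landau equations, and \textsc{Bronsard and Stoth} \cite{BS} justified that limit in radial symmetry. Linear analysis of planar fronts predicts stability when the normal phase grows and instability when it shrinks \cite{CHO,FUD}. For a rigorous study in one space dimension see \textsc{Friedman and Hu} \cite{FH}.

For the scalar Stefan problem, classical solutions were constructed by \textsc{Meirmanov} \cite{Me} and \textsc{Hanzawa} \cite{Ha}, and by \textsc{Pr\"uss, Saal and Simonett} \cite{PSS} using maximal regularity. \textsc{Had\v zi\'c and Shkoller} \cite{HS} developed an energy method that is uniform in the surface tension. These results apply to \eqref{vs} when $H$ has a fixed direction. We know of no earlier existence or uniqueness theorem for \eqref{vs} without symmetry.

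Two features separate \eqref{vs} from the scalar problem. First, $q_t-\Delta q=-|\nabla H|^2$, so $|H|$ has no minimum principle. Second, the system is degenerate. Formally freezing coefficients at a point where $H=e_1$ and $n=e_3$, and omitting transport terms, leads to the dispersion relation
\[
\lambda+\xi_1^2+a\sqrt{\lambda+|\xi|^2}=0 .
\]
The front is damped at second order along the field lines but only at first order across them, and the direction of the field lines is itself unknown. The scalar reduction sees only the modes with $\xi_1=0$.

\subsection{Methodology and outline}
We take the central idea from \cite{HS}. One writes the diffusion equation as a first-order system for the field and its flux, and differentiates it tangentially on a fixed domain. The flux condition then turns the highest boundary term into the time derivative of $\int a|Z^\alpha h|^2$, and surface tension only adds a positive term. Here $E$ plays the role of the velocity variable of \cite{HS}. We organize the computation with Alinhac's good unknown \cite{Al} and conormal norms, as in \cite{MR}. Sign conditions on the total pressure are familiar from ideal magnetohydrodynamics \cite{HL}.

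In the vectorial case the energy identity contains further boundary terms, which are quadratic in the trace of $Z^\alpha H$ or contain $\nabla Z^\alpha h$. The dissipation controls only the curl of $Z^\alpha H$. Two observations close the estimate.

First, the front moves with the drift velocity $Y=E\times H/|H|^2$ of the field lines. When the identity is written in terms of $Y$, the quadratic terms form exactly the boundary integrand of a Rellich identity. (Rellich identities give hidden boundary regularity in another free-boundary problem in \cite{IL}.) Second, testing \eqref{press} with a suitable divergence-free field bounds the remaining trace. This step uses the sign of $a$ a second time.

Section~\ref{s2} proves Theorem~\ref{thm1}, Section~\ref{s3} proves Theorem~\ref{thm2}, and Section~\ref{s4} proves Theorem~\ref{thm3}. The appendices contain the construction of data and two auxiliary lemmas.

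\section{Local well-posedness for the vectorial Stefan problem}\label{s2}

\subsection{A regularization: the $\e$-problem}
Let $f$ be a smooth function on $[0,1]\times\Gamma$. The \emph{$\e$-problem} consists of \eqref{bulk}, \eqref{flux}, \eqref{wall} and
\begin{equation}\label{reg}
q=\tfrac12+\e(\beta V+\kappa-f)\quad\text{on }\Gamma(t).
\end{equation}
In terms of the height function, $\kappa=-A^{ij}\nabla_{ij}h+B$. Here $A$ is symmetric and positive definite, and $A$ and $B$ are smooth functions of $(x,h,\nabla h)$.

\begin{lemma}\label{local}
For $\e>0$ and compatible data, the $\e$-problem has a smooth solution on some interval $[0,T_\e)$. It can be continued as long as the derivatives of $h$ and $H$ up to order five stay bounded and $\max|h|$ stays away from $r_0$.
\end{lemma}

\begin{proof}
In this proof $C^s$ denotes the parabolic H\"older space of non-integer order $s>2$. We use the Schauder theorem for second-order parabolic systems \cite[Ch.~VII, Theorem 10.1]{LSU}. Suppose that the complementing and compatibility conditions hold, that the interior coefficients and data are in $C^{s-2}$, that those of each boundary condition of order $j$ are in $C^{s-j}$, and that the initial value is in $C^s$. Then there is a unique solution in $C^s$, with norm bounded by the norms of the data.

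Fix $s\in(3,4)$. Consider the functions $h$ on $[0,T]\times\Gamma$ with $\|h-h^*\|_{C^{s+1}}\le1$ and $\p_t^jh(0)=\p_t^jh^*(0)$ for $j\le2$. For such $h$, solve $H_t=\Delta H$ in $\Omega(t)$ with $H(0)=H_0$ and
\[
\begin{aligned}
&H\cdot N=0,&& N\times(N\times\curl H-h_tH)=0&&\text{on }\Gamma(t),\\
&n\times(H-H^e)=0,&& \dv H=0&&\text{on }\Sigma .
\end{aligned}
\]
With frozen coefficients, each set of conditions prescribes some components of $H$ and then the normal derivatives of the others. Hence the complementing condition holds. The compatibility conditions are inherited from $(h^*,H^*)$. We obtain $H\in C^s$, depending on $h$ in a Lipschitz way.

Next solve
\[
\beta|N|^{-1}\tilde h_t-A^{ij}\nabla_{ij}\tilde h=\e^{-1}(q-\tfrac12)+f-B,\qquad\tilde h(0)=h_0,
\]
with $N$, $A$, $B$ computed from $h$. The map $h\mapsto\tilde h$ is bounded and Lipschitz from $C^{s+1}$ to $C^{s+2}$, and it preserves the conditions at $t=0$. The gain of one derivative makes it a contraction for small $T$. At the fixed point, alternating the two Schauder estimates raises $s$ by one each time, and the time derivatives at $t=0$ continue to agree with those of $(h^*,H^*)$. So the solution is smooth. The same bootstrap proves the continuation statement.

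The boundary conditions imply \eqref{fluxN}. The function $d=\dv H$ solves the heat equation and vanishes at $t=0$ and on $\Sigma$. Since $H_t+\curl\curl H=\nabla d$, Lemma~\ref{divid} gives $\p_nd+Vd=0$ on $\Gamma(t)$. Hence $d=0$, and \eqref{bulk} holds.
\end{proof}

\subsection{Bounds on lower-order norms}
Until Section~\ref{pf1}, $(h,H)$ is a smooth solution of the $\e$-problem with $\e\in[0,1]$, on a time interval of length at most $1$. Fix $m\ge16$ and put $\ell=\lfloor m/2\rfloor+3$. Let $S_j(t)$ be the maximum at time $t$ of all space-time derivatives of $H\circ\Psi$ and $h$ up to order $j$. Set
\[
K_m=S_\ell+\frac1{\min a}+\frac1{\min_{\Gamma(t)}|H|}+\frac1{r_0-\max|h|},
\]
with $K_m=\infty$ unless $a>0$.

We assume that $K_m\le\bar K$ and $\e|f|_m^2\le1$. Constants, including those implicit in $\lesssim$, may depend on $m$, $\bar K$, $\beta$, $\Omega$ and $H^e$. They do not depend on $\e$ or $f$. We write $\E=\E_m$, $\D=\D_m$ and
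\[
\A=1+\|H\|_{m-1}^2+\|E\|_{m-1}^2+|h|_{m-1}^2 .
\]

Every product below arises by distributing at most $m+1$ derivatives over factors that contain at most two derivatives of $H$ or $h$. All factors but one are therefore bounded by $S_\ell$, and we estimate the remaining one in $L^2$.

\begin{lemma}\label{low}
We have
\begin{alignat}{2}
\|\p H\|_{m-1}^2&\lesssim\E,&\qquad \|\p E\|_{m-1}^2&\lesssim\E+\D,\label{normal}\\
|H|_{m-1}^2&\lesssim\A^{1/2}\E^{1/2},&\qquad |E|_{m-1}^2&\lesssim\E^{1/2}(\E+\D)^{1/2}.\label{lowtr}
\end{alignat}
Moreover, $S_j$ is bounded by an increasing function of $\E_{j+4}$ that does not depend on $\bar K$.
\end{lemma}

\begin{proof}
A $3\times3$ matrix that annihilates a plane has the form $v\otimes w$. It vanishes if it is also symmetric and trace-free. Hence the gradient of a vector field $G$ is a linear combination of $Z_1G,\dots,Z_rG$, $\dv G$ and $\curl G$, with coefficients that are smooth functions of $x$ and the first derivatives of $\Psi$.

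We apply this to $H$. We then apply it to $E$, using $\dv E=0$ and $\curl E=-Z_0H+\Psi_t\cdot\nabla H$. Thus $\p H$ is such a combination of $ZH$ and $E$, and $\p E$ is such a combination of $ZE$, $ZH$ and $E$. Applying $Z^\alpha$ gives \eqref{normal}. Then \eqref{lowtr} follows from the trace inequality $\|F\|_{L^2(\Gamma)}^2\lesssim\|F\|_{L^2(\Omega)}\|F\|_{W^{1,2}(\Omega)}$.

By induction, each derivative of $(H,E)$ of order $k$ is a combination of the $Z^\alpha(H,E)$ with $|\alpha|\le k$. The coefficients involve at most $k$ derivatives of $h$. We take $k\le j+2$ and use the embedding $W^{2,2}\subset L^\infty$ on $\Omega$ and on $\Gamma$. This proves the last claim.
\end{proof}

\subsection{The energy identity}
We first introduce the velocity of the field lines. By \eqref{fluxN}, the vector $E+h_t\,\nu\times H$ is parallel to $N$ on $\Gamma(t)$. Hence $E\cdot H=0$ there, and the field $Y=E\times H/|H|^2$ satisfies
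\begin{equation}\label{Y}
E=-Y\times H,\qquad Y\cdot N=h_t\qquad\text{on }\Gamma(t).
\end{equation}
For a function $\eta$ on $\Gamma$ we write
\[
X\eta=H\cdot\nabla\eta,\qquad D\eta=\eta_t+Y\cdot\nabla\eta,
\]
where the right-hand sides are evaluated on $\Gamma(t)$. These are first-order operators on $[0,T]\times\Gamma$.

Fix $\alpha$ with $1\le|\alpha|\le m$. Put $\eta=Z^\alpha h$ and $\xi=Z^\alpha(\chi h)\,\nu$, and define the good unknown
\[
\dot F=Z^\alpha F-\xi\cdot\nabla F .
\]
We modify $\dot H$ near the fixed boundary. Applying $Z^\alpha$ to \eqref{wall} gives $n\times Z^\alpha H=n\times L$ on $\Sigma$. Here $L$ is a smooth field plus a linear combination of the $Z^{\alpha'}H$ with $|\alpha'|<|\alpha|$, cut off so that it vanishes on the support of $\chi$. Thus $\|L\|_0^2\lesssim\A$ and $\|\p L\|_0^2\lesssim\E$. From now on $\dot H$ stands for $\dot H-L$, so that $n\times\dot H=0$ on $\Sigma$.

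\begin{lemma}[The differentiated system]\label{sys}
In $\Omega(t)$ we have
\begin{equation}\label{dbulk}
\dot H_t+\curl\dot E=F_1,\quad \dot E-\curl\dot H=F_2,\quad\dv\dot H=F_3,\quad\nabla\dot q-H\cdot\nabla\dot H=F_4,
\end{equation}
with $\|F_1\|_0^2+\|F_4\|_0^2\lesssim\E+\D$ and $\|F_2\|_0^2+\|F_3\|_0^2\lesssim\E$. On $\Gamma(t)$ we have
\begin{align}
\dot q&=a\eta+\e(P\eta+R),\label{b0}\\
H\cdot\dot H&=\dot q+g_1,\label{b1}\\
\dot H\cdot N&=X\eta+g_2,\label{b2}\\
N\times\dot E&=(D\eta)H+h_t\dot H-(X\eta)Y+g_3.\label{b3}
\end{align}
Here $P\eta=\beta|N|^{-1}\eta_t-\dv_\mu(A\nabla\eta)$, where $\dv_\mu$ is the divergence on $\Gamma$ with respect to $d\mu$. The remainders satisfy
\begin{gather*}
\e|R|_0^2\lesssim\E,\qquad |g_1|_0\lesssim|H|_{m-1},\qquad|g_1|_1\lesssim|H|_m,\\
|g_2|_0^2\lesssim\E,\qquad\e|\nabla g_2|_0^2\lesssim\E+\e|H|_m^2,\qquad|g_3|_0^2\lesssim\E^{1/2}(\E+\D)^{1/2}.
\end{gather*}
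\end{lemma}

\begin{proof}
Let $\Phi=(t,\Psi)$, and let $\hat\p$ be a space or time derivative on the reference domain. For $F=H$, $E$ or $q$, apply $Z^\alpha$ to the chain rule $\hat\p F=\hat\p\Phi\cdot\p F$. This gives
\[
\hat\p Z^\alpha F\equiv\hat\p\Phi\cdot Z^\alpha\p F+\hat\p\xi\cdot\nabla F,
\]
modulo terms of $L^2$-norm $\lesssim1+\|\p F\|_{m-1}+|h|_m$. Subtract
\[
\hat\p(\xi\cdot\nabla F)=\hat\p\xi\cdot\nabla F+\hat\p\Phi\cdot(\xi\cdot\nabla\p F).
\]
The terms with $\hat\p\xi$ cancel, and we obtain $\p\dot F\equiv(\p F)^{\displaystyle\cdot}$. Now \eqref{dbulk} follows from \eqref{bulk}, \eqref{press}, the Leibniz rule and \eqref{normal}.

On the front, $\dot q=Z^\alpha q+a\eta$. The difference $Z^\alpha(\beta V+\kappa)-P\eta$ involves at most $m+1$ derivatives of $h$, and each derivative of order $m+1$ contains a spatial one. This proves \eqref{b0}, with $-Z^\alpha f$ included in $R$. Identity \eqref{b1} is the Leibniz rule for $q=H\cdot H/2$.

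Next, $Z^\alpha N=-\nabla\eta$ up to terms with at most $m$ derivatives of $h$. Applying $Z^\alpha$ to \eqref{fluxN} therefore gives \eqref{b2} and
\[
N\times\dot E=\eta_tH+h_t\dot H+\nabla\eta\times E+g_3 .
\]
The terms $g_2$ and $g_3$ contain at most $m$ derivatives of $h$. In addition, $g_2$ contains at most $m-1$ tangential or time derivatives of $H$, and $g_3$ at most $m-1$ such derivatives of $H$ and $E$. Their bounds follow from \eqref{lowtr}. Finally, \eqref{Y} gives
\[
\nabla\eta\times E=(Y\cdot\nabla\eta)H-(X\eta)Y,
\]
which proves \eqref{b3}.
\end{proof}

For vector fields $G$ and $Y$, define the Rellich form
\[
\Q_Y(G)=\int_{\Gamma(t)}\Big[(Y\cdot G)(G\cdot N)-\tfrac12|G|^2\,Y\cdot N\Big]d\mu .
\]

\begin{lemma}[Energy identity]\label{ident}
We have
\begin{multline*}
\frac12\frac d{dt}\int_{\Omega(t)}|\dot H|^2+\int_{\Omega(t)}|\dot E|^2+\int_{\Gamma(t)}D\eta\,(H\cdot\dot H)\,d\mu\\
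=\Q_Y(\dot H)-\int_{\Gamma(t)}(g_2Y+g_3)\cdot\dot H\,d\mu+\int_{\Omega(t)}(F_1\cdot\dot H+F_2\cdot\dot E).
\end{multline*}
\end{lemma}

\begin{proof}
Multiply the first equation in \eqref{dbulk} by $\dot H$, integrate by parts, and use the second equation. There is no contribution from $\Sigma$. On the right-hand side, the front contributes the integral of
\[
\tfrac12h_t|\dot H|^2-(N\times\dot E)\cdot\dot H .
\]
By \eqref{b3} and \eqref{b2}, this equals
\[
-D\eta\,(H\cdot\dot H)-\tfrac12h_t|\dot H|^2+(\dot H\cdot N-g_2)(Y\cdot\dot H)-g_3\cdot\dot H .
\]
It remains to use $h_t=Y\cdot N$.
\end{proof}

\subsection{The trace of the magnetic field}
The usual div-curl estimate would require a bound for $\dot H\cdot N$. By \eqref{b2}, this costs one more derivative of $h$ than the energy contains. We recover that derivative in the direction of $H$.

\begin{prop}\label{trace}
There is $\e_0>0$, depending on the same quantities as the other constants, such that $|H|_m^2\lesssim\E+\D$ for $\e\le\e_0$.
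\end{prop}

\begin{proof}
Let $\omega=\dot H\cdot N$. Lemma~\ref{aux}(ii), with $G=\dot H$ and $p=\dot q$, gives
\[
\int\omega\,X\dot q\,d\mu\le C(\E+\D).
\]
By \eqref{b0} and \eqref{b2}, we have $X\dot q=a(\omega-g_2)+\eta Xa+\e X(P\eta+R)$. Therefore
\begin{equation}\label{tr1}
\frac12\int a\,\omega^2\,d\mu+\e\int\omega\,X(P\eta+R)\,d\mu\le C(\E+\D).
\end{equation}

In the second integral we integrate by parts once in the terms containing $\eta_t$ and $R$. We do the same in the commutator of $X$ with $\dv_\mu(A\nabla\,\cdot\,)$, which is a second-order operator with no term of order zero. What remains is
\[
\e\int A\nabla\omega\cdot\nabla X\eta\,d\mu=\e\int A\nabla\omega\cdot(\nabla\omega-\nabla g_2)\,d\mu .
\]
Consequently,
\begin{align*}
\e\int\omega\,X(P\eta+R)\,d\mu
&\ge c\,\e|\nabla\omega|_0^2-C\e\big(|\omega|_0+|\nabla\omega|_0\big)\big(|\nabla g_2|_0+|\eta_t|_0+|\nabla\eta|_0+|R|_0\big)\\
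&\ge-C\big(\E+\D+\e|H|_m^2\big).
\end{align*}

Since $a\ge1/\bar K$, inequality \eqref{tr1} now gives $|\omega|_0^2\lesssim\E+\D+\e|H|_m^2$. Lemma~\ref{aux}(i) with $Y=\nu$ gives $|\dot H|_0^2\lesssim|\omega|_0^2+\E+\D$. Finally, $|Z^\alpha H|_0\lesssim|\dot H|_0+|\eta|_0$. We sum over $\alpha$ and absorb the term $C\e|H|_m^2$.
\end{proof}

\subsection{Nonlinear energy estimates}

\begin{prop}[Main energy inequality]\label{main}
Suppose that $\e\le\e_0$, and that $K_m\le\bar K$ and $\e|f|_m^2\le1$ on $[0,T]$, where $T\le1$. Then
\[
\sup_{[0,T]}\E_m+\int_0^T\D_m\,dt\lesssim\E_m(0).
\]
\end{prop}

\begin{proof}
We estimate the terms in Lemma~\ref{ident}. Let $\delta>0$ be small.

\smallskip\noindent\emph{Step 1. The right-hand side.}
By Lemma~\ref{aux}(i) and \eqref{dbulk}, the term $\Q_Y(\dot H)$ and the interior integral are $\lesssim\E^{1/2}(\E+\D)^{1/2}$. By Lemma~\ref{sys} and Proposition~\ref{trace}, the boundary integral is $\lesssim\E^{1/4}(\E+\D)^{3/4}$. So the right-hand side is at most $\delta\D+C_\delta\E$.

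\smallskip\noindent\emph{Step 2. The boundary term on the left.}
We have $H\cdot\dot H=a\eta+g_1+\e(P\eta+R)$. Integration by parts on $\Gamma$ gives
\[
\int D\eta\,(a\eta+g_1)\,d\mu=\frac d{dt}\int\big(\tfrac12a\eta^2+\eta g_1\big)\,d\mu+O\big(|\eta|_0^2+|\eta|_0|g_1|_1\big).
\]
By Proposition~\ref{trace}, the error is at most $\delta\D+C_\delta\E$. Since $A$ is symmetric,
\[
\int A\nabla\eta\cdot\nabla(Y\cdot\nabla\eta)\,d\mu=O(|\nabla\eta|_0^2).
\]
Young's inequality therefore yields
\[
\e\int D\eta\,(P\eta+R)\,d\mu\ge\frac\e2\frac d{dt}\int A\nabla\eta\cdot\nabla\eta\,d\mu+c\,\e|\eta_t|_0^2-C\E .
\]

\smallskip\noindent\emph{Step 3. Summation.}
Define the natural energy
\[
\F=\sum_{1\le|\alpha|\le m}\Big(\int_{\Omega(t)}|\dot H|^2+\int\big(a\eta^2+2\eta g_1+\e A\nabla\eta\cdot\nabla\eta\big)d\mu\Big).
\]
We have $\sum_\alpha(\|\dot E\|_0^2+\e|\eta_t|_0^2)\ge c\D-C\E$. For small $\delta$, Steps 1 and 2 thus give
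\[
\F'+c\D\le C\E .
\]
By \eqref{lowtr}, $|\int\eta g_1\,d\mu|\lesssim\E^{3/4}\A^{1/4}$. Hence $\F+M\A$ is comparable to $\E$ for a sufficiently large constant $M$. Also $\A'\lesssim\E+\E^{1/2}\D^{1/2}$, because the norms contain time derivatives. Therefore
\[
(\F+M\A)'+\tfrac c2\D\lesssim\F+M\A,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{pf1}

\noindent\textbf{Uniform bounds.}
Let $f$ be the value of $\beta V+\kappa$ for the height function $h^*$. Then $(h_0,H_0)$ is compatible for every $\e$-problem, and Lemma~\ref{local} provides solutions. By \eqref{jets}, their time derivatives at $t=0$ do not depend on $\e$.

Choose $K_0\ge K_{16}(0)+1$. By Lemma~\ref{low}, this can be done in terms of the quantities listed in the theorem. For small $\e$, Proposition~\ref{main} bounds $\E_{16}$ as long as $K_{16}\le2K_0$. For $m=16$ we have $\ell=11$, and Lemma~\ref{low} bounds $S_{12}$ in terms of $\E_{16}$. It follows that
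\[
K_{16}(t)\le K_0+C_1t,
\]
with $C_1$ independent of $\e$ and $f$. Put $T=\min\{1,K_0/(2C_1)\}$. By continuity and Lemma~\ref{local}, the solutions exist on $[0,T]$ and satisfy $K_{16}\le2K_0$ there.

For $m>16$ we have $\ell+4\le m-1$, so $K_m$ is controlled by $\E_{m-1}$ and $K_{16}$. Induction on $m$ and Proposition~\ref{main} give
\begin{equation}\label{allm}
\limsup_{\e\to0}\ \sup_{[0,T]}\E_m<\infty\qquad\text{for every }m .
\end{equation}
We compute $C_1$ using the upper bound $2\E_{16}(0)$ for the initial energy. Then the same $T$ serves for all compatible data close to $(h_0,H_0)$ in $C^\infty$.

\medskip\noindent\textbf{Existence.}
By \eqref{allm}, Lemma~\ref{low} and the Arzel\`a--Ascoli theorem, $(h,H\circ\Psi)$ converges in $C^\infty$ along a sequence $\e\to0$. The limit solves \eqref{vs}, has $a\ge1/(2K_0)$, and satisfies the stated estimate.

\medskip\noindent\textbf{Uniqueness.}
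Let $(h,H)$ be the solution just constructed. Let $(\bar h,\bar H)$ be a smooth solution that agrees with it at some time $t_0$. It suffices to show that the two agree slightly after $t_0$.

Extend $\bar H$ smoothly across its front, and define $\bar E$, $\bar q$, $\bar N$, $\bar Y$ and $\bar D$ by the same formulas as before. We work on $\Omega(t)$ and put
\[
G=H-\bar H,\qquad p=q-\bar q=\bar H\cdot G+\tfrac12|G|^2,\qquad\eta=h-\bar h .
\]
The field $\bar H$ satisfies \eqref{bulk} on its own domain, and up to $O(|\eta|)$ between the two fronts. Hence
\[
\|G_t+\curl\curl G\|_0+\|\dv G\|_0\lesssim|\eta|_0 .
\]
Likewise, the barred versions of \eqref{fluxN} and \eqref{Y} hold on $\Gamma(t)$ up to $O(|\eta|)$. Since $N=\bar N-\nabla\eta$, we obtain on $\Gamma(t)$, again up to $O(|\eta|)$,
\begin{gather*}
G\cdot N=\bar H\cdot\nabla\eta,\qquad \bar Y\cdot N=h_t-\bar D\eta,\\
N\times\curl G=(\bar D\eta)\bar H+h_tG-(G\cdot N)\bar Y .
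\end{gather*}
Moreover, \eqref{crit} gives exactly $p=\tilde a\eta$ on $\Gamma(t)$, where
\[
\tilde a(t,x)=-\int_0^1\nu\cdot\nabla\bar q\big(t,x+(\bar h+s\eta)\nu\big)\,ds .
\]
This function is smooth and equals $a$ at $t_0$, so it is positive near $t_0$. The relations above give
\begin{equation}\label{un1}
\int\Big[\tfrac12h_t|G|^2-(N\times\curl G)\cdot G\Big]d\mu
=-\int\tilde a\,\eta\,\bar D\eta\,d\mu+\Q_{\bar Y}(G)+O(|\eta|_0|G|_0).
\end{equation}

By \eqref{press}, $\nabla p-H\cdot\nabla G=O(|G|+|\curl G|)$. On the front,
\[
H\cdot\nabla p=\tilde a\,(G\cdot N+G\cdot\nabla\eta)+O(|\eta|).
\]
The two parts of Lemma~\ref{aux} therefore give
\[
|G|_0^2\lesssim\|G\|_0^2+\|\curl G\|_0^2+|\eta|_0^2+\|\nabla\eta\|_{L^\infty}|G|_0^2 .
\]
Near $t_0$ the last term can be absorbed. Now multiply the equation for $G$ by $G$, and use $n\times G=0$ on $\Sigma$, identity \eqref{un1} and Lemma~\ref{aux}(i). We obtain
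\[
\frac d{dt}\Big(\int_{\Omega(t)}|G|^2+\int\tilde a\,\eta^2d\mu\Big)+\int_{\Omega(t)}|\curl G|^2\lesssim\|G\|_0^2+|\eta|_0^2 .
\]
By Gronwall's inequality, $G$ and $\eta$ vanish.

\medskip\noindent\textbf{Continuous dependence.}
Along a sequence of compatible data converging to $(h_0,H_0)$ in $C^\infty$, the bounds above are uniform for each $m$. Every limit point of the solutions solves \eqref{vs} with data $(h_0,H_0)$. By uniqueness, the whole sequence converges. \qed

\section{The vanishing surface tension limit}\label{s3}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $(h,H)$ be the solution from Theorem~\ref{thm1}. Apply Lemma~\ref{data} with $h^*=h$, with $\tau=0$ on $\Sigma$, and with
\[
\tau=\e^{-1}\Big(\sqrt{1+2\e(\beta V+\kappa)}-1\Big)H\quad\text{on }\Gamma(t).
\]
This field is smooth in $\e$ near $\e=0$. We obtain fields $H^*_\e$ that are bounded in $C^\infty$.

For a fixed $h$, equations \eqref{bulk} and \eqref{flux} are linear. Hence $(h,H+\e H^*_\e)$ satisfies \eqref{bulk}, \eqref{flux}, \eqref{wall} and \eqref{GT} to infinite order at $t=0$. Its initial values form the required family.

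Now take any such family. Condition \eqref{GT} is \eqref{reg} with $f=0$. By \eqref{jets}, all time derivatives at $t=0$ converge as $\e\to0$. The proof of \eqref{allm} therefore applies without change. The solutions exist on $[0,T]$, and every sequence $\e\to0$ has a subsequence along which they converge in $C^\infty$. Each limit solves \eqref{vs} with data $(h_0,H_0)$, so it equals $(h,H)$.
\end{proof}

\section{Linear ill-posedness when the sign condition fails}\label{s4}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We use asymptotic solutions in the manner of \textsc{Lax} \cite{Lax}, oscillating across the field lines. It suffices to find complex-valued pairs.

Let $J=n\times H$, so that $(H,J,n)$ is an orthonormal frame on the front. The computation in Lemma~\ref{sys} shows that the linearized conditions on $\Gamma(t)$ are
\begin{equation}\label{lin}
\begin{gathered}
H\cdot G=a\eta,\qquad G\cdot N=X\eta+c_2\eta,\\
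N\times\curl G=(D\eta)H+h_tG-(X\eta)Y+c_3\eta,
\end{gathered}
\end{equation}
with smooth coefficients $c_2$ and $c_3$. The normal component of the third condition follows from the second, because $N\cdot(N\times E-h_tH)=-h_tH\cdot N$ identically.

\smallskip\noindent\emph{Step 1. The ansatz.}
The field $X$ does not vanish. So near $x_0$ there is a real function $\phi(x)$ with $d\phi\ne0$ and $X\phi=0$ at $t=0$. Let $\varrho$ be the length of its gradient on $\Gamma(0)$, and put
\[
\lambda(x)=\big(-a|N|\varrho-iY\cdot\nabla\phi\big)\big|_{t=0}.
\]
On a small neighborhood $U$ of $x_0$ we have $0<\lambda_0\le\operatorname{Re}\lambda\le\lambda_1$.

Label a point of $\Omega(t)$ near the front by its distance $z$ to $\Gamma(t)$ and by the parameter $x\in\Gamma$ of its nearest point. With $\theta=kt$ and $\zeta=kz$, we seek formal series
\[
\eta=e^{ik\phi+\lambda\theta}\sum_{j\ge0}k^{-j}\eta_j(\theta,x),\qquad
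G=e^{ik\phi+\lambda\theta-\varrho\zeta}\sum_{j\ge0}k^{-j}G_j(\theta,\zeta,x).
\]
The functions $\eta_j$ and $G_j$ are polynomials in $\theta$ and $\zeta$ with coefficients in $C_c^\infty(U)$. We expand all coefficients of the equations in powers of $t=\theta/k$ and $z=\zeta/k$. Since $X\phi=O(t)$, the operator $X$ does not raise the power of $k$.

\smallskip\noindent\emph{Step 2. The hierarchy.}
Suppose that the terms of index less than $j$ are known. The equation $G_t=\Delta G$ prescribes $(\p_\zeta^2-2\varrho\p_\zeta)G_j$. This determines $G_j$ up to its value at $\zeta=0$.

The first condition in \eqref{lin} prescribes $H\cdot G_j-a\eta_j$ at $\zeta=0$. The $H$-component of the third prescribes
\[
|N|(\p_\zeta-\varrho)(H\cdot G_j)-(\p_\theta+\lambda+iY\cdot\nabla\phi)\eta_j\quad\text{at }\zeta=0 .
\]
By the choice of $\lambda$, these two conditions together prescribe $\p_\theta\eta_j$. For $j=0$ they say that $\p_\theta\eta_0=0$, and we choose a nonzero $\eta_0\in C_c^\infty(U)$. For $j\ge1$ we integrate from $\theta=0$.

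The second condition in \eqref{lin} now gives $n\cdot G_j$ at $\zeta=0$. The $J$-component of the third prescribes
\[
(\p_\zeta-\varrho)(J\cdot G_j)+i(J\cdot\nabla\phi)\,n\cdot G_j\quad\text{at }\zeta=0,
\]
which determines $J\cdot G_j$. Thus the heat equation and \eqref{lin} hold to all orders.

By the linearization of Lemma~\ref{divid}, the series $d=\dv G$ satisfies $d_t=\Delta d$ and $\p_nd+Vd=0$ to all orders. A first nonzero coefficient $d_j$ would be a polynomial with $(\p_\zeta^2-2\varrho\p_\zeta)d_j=0$ and $(\p_\zeta-\varrho)d_j|_{\zeta=0}=0$. These equations force $d_j=0$. Hence $\dv G=0$ to all orders.

\smallskip\noindent\emph{Step 3. Truncation.}
Let $M=(s+2)/\lambda_0$ and $t_k=Mk^{-1}\log k$. Truncate both series at $j=j_0$. Multiply $G$ by a fixed cut-off in $z$, which creates only exponentially small errors. Then
\begin{gather*}
\|(\eta,G)(0)\|_{C^s}\lesssim k^s,\qquad |\eta(t_k)|_0\gtrsim k^{s+2},\\
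\|\mathbb L(\eta,G)\|_{C^s}\lesssim k^{s+2+M\lambda_1-j_0}\quad\text{on }[0,t_k].
\end{gather*}
Choose $j_0>2+M\lambda_1$ and divide $(\eta,G)$ by $k^{s+1}$.
\end{proof}

\appendix

\section{Initial data satisfying the compatibility conditions}\label{appA}

\begin{lemma}\label{data}
Let $h^*$ be a smooth height function, with domains $\Omega^*(t)$. Let $\tau(t)$ be a smooth vector field tangent to $\p\Omega^*(t)$. Then there is a smooth field $H^*$ that satisfies \eqref{bulk}, \eqref{flux}, and $H^*=\tau$ on $\p\Omega^*(t)$, to infinite order at $t=0$. If $\tau$ depends smoothly on a parameter, then $H^*$ can be chosen to do so too.
\end{lemma}

\begin{proof}
On $\p\Omega^*(t)$ impose
\[
G=\tau,\qquad \dv G=0,\qquad n\times\curl G=V\tau,
\]
where $V=0$ on $\Sigma$. These conditions determine $G$ and $\p_nG$ on the boundary. The equation $G_t=\Delta G$ then determines all higher normal derivatives. Borel's lemma gives a smooth field $G$ with these derivatives.

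The function $d=\dv G$ solves the heat equation to infinite order at the boundary. There $d=0$, and also $\p_nd=0$ by Lemma~\ref{divid}. So $d$ vanishes to infinite order at the boundary. Its integral is zero, because $G$ is tangent to the boundary.

On a smooth bounded connected domain, the Bogovski\u\i\ operator is a right inverse of the divergence that maps mean-zero functions in $W_0^{k,2}$ boundedly into $W_0^{k+1,2}$ for every $k$ \cite[Section III.3]{Ga}. Subtract its value at $d(0)$ from $G(0)$. This gives a divergence-free field $H_0$ with the same derivatives as $G(0)$ on the boundary.

Extend $H_0$ smoothly. By Borel's lemma in $t$, choose $H^*$ with $\p_t^kH^*(0)=\Delta^kH_0$ for all $k$. Then \eqref{bulk} holds to infinite order at $t=0$. All space-time derivatives of $H^*$ and $G$ agree on $\{0\}\times\p\Omega^*(0)$, so the boundary conditions hold to infinite order as well. Each step preserves smooth dependence on parameters.
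\end{proof}

Take for $\tau$ any unit tangent field on the front, and the tangential part of $H^e$ on $\Sigma$. Then $(h^*,H^*)(0)$ is compatible for \eqref{vs}. Since $h_t^*(0)$ is arbitrary, \eqref{aV} shows that the initial Taylor coefficient can be any smooth function. One may also add to $H_0$ any smooth divergence-free field with compact support in $\Omega(0)$.

\section{Auxiliary lemmas}

\begin{lemma}\label{divid}
Let $H$ be a smooth field near a smoothly moving surface, and let $E=\curl H$. On the surface,
\[
n\cdot(H_t+\curl E)+V\dv H
\]
is a linear combination of $H\cdot n$, $n\times E-VH$, and their first space-time derivatives along the surface. The coefficients depend only on the surface.
\end{lemma}

\begin{proof}
Locally the surface is a graph $x_3=h(t,x')$, with $N=(-\nabla h,1)$. Regard all traces as functions of $(t,x')$, and let a prime denote the horizontal part of a vector. Then
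\begin{gather*}
\p_t(H\cdot N)=N\cdot H_t+h_tN\cdot\p_3H-H'\cdot\nabla h_t,\\
N\cdot\curl E=-\dv_{x'}(N\times E)',\qquad\dv H=\dv_{x'}H'+N\cdot\p_3H .
\end{gather*}
Combining these identities gives
\[
N\cdot(H_t+\curl E)+h_t\dv H=\p_t(H\cdot N)-\dv_{x'}(N\times E-h_tH)' .\qedhere
\]
\end{proof}

\begin{lemma}\label{aux}
Let $G$ and $p$ be smooth on $\overline{\Omega(t)}$, and let $Y$ be a $C^1$ field on $\Gamma(t)$. Let $H$ be smooth, divergence-free and tangent to $\Gamma(t)$. Then
\begin{align*}
\text{\rm(i)}\quad&|\Q_Y(G)|\le C\|G\|_0\big(\|G\|_0+\|\dv G\|_0+\|\curl G\|_0\big),\\
\text{\rm(ii)}\quad&\int_{\Gamma(t)}(G\cdot N)\,H\cdot\nabla p\,d\mu\le C\big(\|\nabla p-H\cdot\nabla G\|_0^2+\|p\|_0^2+\|G\|_0^2+\|\dv G\|_0^2\big).
\end{align*}
The constant depends only on $\Omega$ and the $C^1$ norms of $h$, $Y$ and $H$.
\end{lemma}

\begin{proof}
Part (i) is the classical Rellich identity. Extend $Y$ along the normal lines of $\Gamma$, multiply it by $\chi$, and integrate
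\[
\dv\big[(Y\cdot G)G-\tfrac12|G|^2Y\big]=(Y\cdot G)\dv G+Y\cdot(\curl G\times G)+O(|\nabla Y||G|^2).
\]

For (ii), write
\[
\curl(G\times H)=H\cdot\nabla G-G\cdot\nabla H-H\dv G=\nabla p-\rho,
\]
which defines $\rho$. The quantity $\|\rho\|_0^2$ is bounded by the right-hand side of (ii). On the front, $N\times(G\times H)=-(G\cdot N)H$. The divergence theorem gives
\[
\int_{\Gamma(t)}(G\cdot N)\,H\cdot\nabla p\,d\mu=-\int_{\Omega(t)}\curl(G\times H)\cdot\nabla(\chi^2p)
=-\int_{\Omega(t)}(\nabla p-\rho)\cdot\nabla(\chi^2p).
\]
By Young's inequality, the last expression is at most
\[
-\frac12\int_{\Omega(t)}\chi^2|\nabla p|^2+C\big(\|\rho\|_0^2+\|p\|_0^2\big).\qedhere
\]
\end{proof}

\end{document}
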